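\documentclass[10pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}}
\theoremstyle{plain}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Flb}{\overline{\mathbb{F}}_\ell}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Zlb}{\overline{\mathbb{Z}}_\ell}

\title{A note on surjectivity of reduction modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  Let $\ell$ be a prime number and let $F$ be a non-Archimedean local
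  field whose residue cardinality is $1$ modulo $\ell$ (modulo $4$ if
  $\ell=2$). The split semisimple $F$-groups of type $A_{\ell-1}^d$ are
  indexed by the linear codes $C\subset\Fl^d$. For such a group, we show
  that reduction modulo $\ell$ is surjective on Grothendieck groups if
  and only if the supports of the words of $C$ are closed under union.
  We also show that the cokernel can contain elements of arbitrarily
  large order, and we relate the case $\ell=5$ to Tutte's $5$-flow
  conjecture.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a non-Archimedean local field with residue field $\Fq$ of
characteristic $p$, let $\ell\neq p$ be a prime number, and let $G$ be a
connected reductive group over $F$. Smooth representations over $\Qlb$
and $\Flb$ will be called $\ell$-adic and $\ell$-modular respectively.
An $\ell$-adic representation of $G(F)$ of finite length is integral if
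it has an admissible $G(F)$-stable lattice defined over the integers of
a finite extension of $\mathbb{Q}_\ell$. The reduction of the lattice has
finite length, and its semisimplification does not depend on the lattice
(see \cite[II.5.11]{V_book}). This gives a homomorphism
$$r_\ell:\mathcal{R}^{\rm int}(G(F))\longrightarrow\mathcal{R}_\ell(G(F))$$
from the Grothendieck group of integral $\ell$-adic representations of
finite length to that of $\ell$-modular representations of finite
length. For a finite group the corresponding map is surjective, by a
theorem of Brauer, and it is a basic problem to decide for which $p$-adic
groups this remains true (see \cite{V_survey} for a survey of the
subject). It is true for $\GL_n(F)$, by the work of Vign\'eras
\cite{V_selecta} and Dat \cite[Section 2.2]{Dat}, and for its inner
forms, by the work of M\'inguez and S\'echerre \cite[Section 9]{MS}. The
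results closest to ours are those of Henniart and Vign\'eras \cite{HV}
on the $\ell$-modular representations of $\SL_2(F)$ and their lifts, and
those of Cui \cite{Cui} on the cuspidal representations of $\SL_n(F)$.
We know of no example in the literature where $r_\ell$ is not surjective.

Here we solve the problem for all split semisimple groups of type
$A_{\ell-1}^d$, under the hypothesis
\begin{equation}\label{hyp}
q\equiv 1\pmod \ell,\qquad\text{and}\qquad q\equiv 1\pmod 4\ \text{ if }\ell=2.
\end{equation}
The answer depends on the isogeny type. Identify the character group of
the centre $\mu_\ell^d$ of $\SL_\ell^d$ with $\Fl^d$. For a subspace
$C\subset\Fl^d$, let $Z_C\subset\mu_\ell^d$ be the common kernel of the
elements of $C$, and set
$$G_C=\SL_\ell^d/Z_C.$$
Every split semisimple group of type $A_{\ell-1}^d$ has this form. The
support of $c\in C$ is the set $\supp(c)=\{i:c_i\neq0\}$. Our main
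result is the following.

\begin{theorem}\label{main}
  Assume \eqref{hyp}, and let $C$ be a subspace of $\Fl^d$. The map
  $$r_\ell:\mathcal{R}^{\rm int}(G_C(F))\longrightarrow
  \mathcal{R}_\ell(G_C(F))$$
  is surjective if and only if the family of sets
  $\{\supp(c):c\in C\}$ is closed under union.
\end{theorem}

For instance, when $q\equiv1\pmod 4$, the map $r_2$ is not surjective for
the quotient of $\SL_2^3$ by the diagonal $\mu_2$. In Section \ref{coker}
we show that, for fixed $F$ and $\ell$, no positive integer annihilates
the cokernel of $r_\ell$ for all $G$.

\section{Proof of Theorem \ref{main}}
We assume \eqref{hyp} throughout this section. The proof compares two
constraints on central characters. Some cuspidal $\ell$-modular
representations of $\GL_\ell(F)$ have $\ell^2$ constituents on
$\SL_\ell(F)$, and an $\ell$-adic representation with $\ell^2$
constituents is always non-trivial on $\mu_\ell(F)$. On the other hand,
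the trivial representation is not a combination of reductions of
representations which are non-trivial on $\mu_\ell(F)$. We first
establish these facts for a single factor.

Let $\mathfrak{o}$ be the ring of integers of $F$, let $\mathfrak{p}$ be
its maximal ideal, and let $\varpi$ be a uniformizer. Set
$$H=\GL_\ell(F),\qquad H'=\SL_\ell(F),\qquad
A=F^\times/F^{\times\ell}\simeq\Fl^2.$$
For a subgroup $B$ of $A$, let $H_B$ be the inverse image of $B$ under
the determinant. Thus $H_1=F^\times H'$, and $A=H/H_1$ acts by
conjugation on the isomorphism classes of representations of $H'$. The
centre $\mu=\mu_\ell(F)$ of $H'$ has order $\ell$. We fix a faithful
$\ell$-adic character of $\mu$ and use it to identify the group of all
$\ell$-adic characters of $\mu$ with $\Fl$. If $\mu$ acts on an
$\ell$-adic representation $\Pi$ by a character, we denote this character
by $c(\Pi)\in\Fl$.

Let $\pi$ be an irreducible $\ell$-adic or $\ell$-modular representation
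of $H$. Its restriction to $H'$ is semisimple, and $A$ permutes the
isomorphism classes of the constituents transitively. We denote their
common stabilizer by $A(\pi)$. The restriction is multiplicity free. In
the $\ell$-adic case this is proved in \cite[Section 1]{Tadic}, and it
implies that $[A:A(\pi)]$ is the number of characters $\chi$ of $A$ with
$\pi\otimes(\chi\circ\det)\simeq\pi$. In the $\ell$-modular case it
follows from Clifford theory, since an $\ell$-group $B$ satisfies
$H^2(B,\Flb^\times)=0$ and has no non-trivial irreducible $\ell$-modular
representation. In both cases, $\pi$ is induced from $H_B$ if and only if
$A(\pi)\subset B$. Every irreducible representation of $H'$ occurs in
some $\pi$.

We use the following known results. The symbol $\times$ denotes
unnormalized parabolic induction; by \eqref{hyp}, the character $|\det|$
and all modulus characters are trivial modulo $\ell$.
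\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (\cite[Theorem 8.4.1 and Section 5.1]{BK}.) Since $\ell$
  is prime, an irreducible cuspidal $\ell$-adic representation $\Pi$ of
  $H$ has, after twisting by a character of $H$, one of the following two
  forms. Conversely, both forms give irreducible cuspidal
  representations.
  \begin{enumerate}[label=(\alph*)]
  \item $\Pi={\rm ind}_{E^\times J^1}^H\Lambda$. Here $E\subset M_\ell(F)$
    is a field of degree $\ell$ over $F$, and $J^1$ is an open pro-$p$
    subgroup normalized by $E^\times$, with
    $E^\times\cap J^1=1+\mathfrak{p}_E$. The restriction
    $\eta=\Lambda|_{J^1}$ is irreducible, and its intertwining set in $H$
    is $E^\times J^1$.
  \item $\Pi={\rm ind}_{F^\times\GL_\ell(\mathfrak{o})}^H\Lambda$. Here
    $\Lambda|_{\GL_\ell(\mathfrak{o})}$ is inflated from the cuspidal
    representation $\rho_\theta$ of $\GL_\ell(\Fq)$ attached to a
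    character $\theta$ of $\mathbb{F}_{q^\ell}^\times$ with
    $\theta^q\neq\theta$. The space of
    $(1+M_\ell(\mathfrak{p}))$-fixed vectors of $\Pi$ is $\rho_\theta$.
  \end{enumerate}
\item\label{F2} (\cite{Green}.) The representation $\rho_\theta$ has
  dimension $\prod_{i=1}^{\ell-1}(q^i-1)$ and central character
  $\theta|_{\Fq^\times}$. It determines $\theta$ up to Galois conjugacy,
  and
  $\rho_\theta\otimes(\chi\circ\det)\simeq
  \rho_{\theta\cdot(\chi\circ{\rm N})}$, where ${\rm N}$ is the norm. Its
  character on $\ell$-regular elements depends only on the
  prime-to-$\ell$ part $\theta'$ of $\theta$.
\item\label{F3} (\cite[III.2 and III.5]{V_book}; see also
  \cite[Section 6]{MS}.) The irreducible cuspidal $\ell$-modular
  representations of $H$ are exactly the reductions of the integral
  irreducible cuspidal $\ell$-adic representations. In case (b), the
  reduction is supercuspidal if and only if $\theta'^q\neq\theta'$.
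\item\label{F4} (\cite[III.1.15 and III.5.14]{V_book},
  \cite[V.4]{V_selecta}.) An irreducible $\ell$-modular representation of
  $\GL_n(F)$ has a unique supercuspidal support. Since
  $q\equiv1\pmod\ell$, the irreducible cuspidal $\ell$-modular
  representations of $\GL_m(F)$, for $m<\ell$, are supercuspidal. If
  $\rho$ and $\rho'$ are two non-isomorphic such representations, then
  $\rho\times\rho'$ is irreducible and isomorphic to $\rho'\times\rho$.
\item\label{F5} (\cite[Section V]{V_selecta}, \cite[Section 2.2]{Dat},
  \cite[Section 9]{MS}.) The products of the representations attached to
  supercuspidal segments form a basis of $\mathcal{R}_\ell(\GL_n(F))$,
  and the representation attached to a segment lifts to an integral
  $\ell$-adic representation. In particular, $\mathcal{R}_\ell(H)$ is
  spanned by characters, supercuspidal representations, and reductions of
  products $\Pi_1\times\dots\times\Pi_k$ of integral irreducible
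  representations with $k\geq2$.
\end{enumerate}

For $\ell=2$, the next two propositions are essentially contained in
\cite{HV}. Related restriction problems are treated in \cite{Cui} and,
for finite groups, in \cite{KT}. We give complete proofs, as we need to
control the central characters of the lifts.

\begin{proposition}\label{cusp}
  \begin{enumerate}
  \item Let $\pi$ be an irreducible cuspidal $\ell$-modular
    representation of $H$, and let $c\in\Fl$. Suppose that $c\neq0$ or
    that $\pi$ is supercuspidal. Then $\pi$ is the reduction of an
    integral irreducible representation $\Pi$ with $A(\Pi)=A(\pi)$ and
    $c(\Pi)=c$.
  \item There is an irreducible cuspidal $\ell$-modular representation
    $\pi_0$ of $H$ with trivial central character and $A(\pi_0)=1$.
  \item If $\Pi$ is an irreducible $\ell$-adic representation of $H$ with
    $A(\Pi)=1$, then $c(\Pi)\neq0$.
  \end{enumerate}
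\end{proposition}
\begin{proof}
  Let $\Pi$ be an integral irreducible cuspidal representation with
  reduction $\pi$. Twisting by a character of $H$ does not change the
  restriction to $H'$, so we may assume that $\Pi$ is as in \ref{F1}.
  Then $\pi$ is compactly induced from the reduction of $\Lambda$.

  Suppose that $\Pi$ has the form (a). As $\ell\neq p$ and
  $\mu_\ell\subset F$, the extension $E/F$ is cyclic. Hence the image $B$
  of $\det(E^\times)$ in $A$ has order $\ell$. The pro-$p$ group $J^1$
  lies in $H_1$, so $\Pi$ and $\pi$ are induced from $H_B$. By Mackey's
  formula, $\eta$ occurs exactly once in $\Pi$. The constituent of
  $\Pi|_{H_1}$ which contains $\eta$ is therefore stable under
  $E^\times$. The same holds for $\pi$, because $J^1$ is a pro-$p$ group.
  It follows that
  $$A(\Pi)=A(\pi)=B.$$
  We may twist $\Lambda$ by any character of $\ell$-power order of
  $E^\times J^1/J^1=E^\times/(1+\mathfrak{p}_E)$. This does not change
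  $\pi$, and it allows $c(\Pi)$ to take any value.

  Suppose that $\Pi$ has the form (b). Let $B$ be the image of
  $\mathfrak{o}^\times$ in $A$, and let $\mathsf{H}_1$ be the subgroup
  $\Fq^\times\SL_\ell(\Fq)$, which has index $\ell$ in $\GL_\ell(\Fq)$.
  Both $\Pi$ and $\pi$ are induced from $H_B$. If $\rho_\theta$ is
  induced from $\mathsf{H}_1$, then they are induced from $H_1$, and
  $A(\Pi)=A(\pi)=1$. If not, then $\rho_\theta$ is irreducible on
  $\SL_\ell(\Fq)$. In that case exactly one constituent of $\Pi|_{H_1}$
  has non-zero $(1+M_\ell(\mathfrak{p}))$-fixed vectors, and hence
  $A(\Pi)=B$. Similarly, $A(\pi)=B$ whenever the reduction of
  $\rho_\theta$ is irreducible on $\SL_\ell(\Fq)$.

  Let $\ell^a$ be the $\ell$-part of $q-1$. By \eqref{hyp}, the
  $\ell$-part of $q^j-1$ is $\ell^a$ for $0<j<\ell$, and it is
  $\ell^{a+1}$ for $j=\ell$. Write $\theta=\theta'\xi$, where $\xi$ has
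  $\ell$-power order. Then $c(\Pi)=\xi|_\mu$, and this is non-trivial if
  and only if $\xi$ has order $\ell^{a+1}$. By \ref{F2}, we can change
  $\xi$ without changing $\pi$, provided that we keep $\Lambda(\varpi)$
  and the condition $\theta^q\neq\theta$.

  Assume first that $\theta'^q\neq\theta'$, so that every $\xi$ is
  allowed. The representation $\rho_{\theta'}$ is not isomorphic to its
  twist by a character of order $\ell$. Hence it is irreducible on
  $\SL_\ell(\Fq)$, and it factors through ${\rm PSL}_\ell(\Fq)$. The
  quotient
  $$\frac{|{\rm PSL}_\ell(\Fq)|}{\dim\rho_{\theta'}}
  =q^{\ell(\ell-1)/2}\,\frac{q^\ell-1}{\ell(q-1)}$$
  is prime to $\ell$. So this representation of ${\rm PSL}_\ell(\Fq)$ has
  defect zero, and its reduction is irreducible. For every $\xi$ we
  obtain $A(\Pi)=A(\pi)=B$, and $c(\Pi)$ can take any value.

  Assume next that $\theta'^q=\theta'$, so that $\pi$ is not
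  supercuspidal. The condition $\theta^q\neq\theta$ now says exactly that
  $\xi$ has order $\ell^{a+1}$. Thus $c(\Pi)\neq0$, and every non-zero
  value occurs. The character $\theta^{q-1}$ has order $\ell$, so it
  equals $\chi\circ{\rm N}$ for a character $\chi$ of $\Fq^\times$ of
  order $\ell$. Therefore
  $\rho_\theta\otimes(\chi\circ\det)\simeq\rho_\theta$, the
  representation $\rho_\theta$ is induced from $\mathsf{H}_1$, and
  $A(\Pi)=A(\pi)=1$. This proves (1). Taking $\theta'=1$ and
  $\Lambda(\varpi)=1$ gives (2).

  Finally, let $\Pi$ be any irreducible $\ell$-adic representation with
  $A(\Pi)=1$. Its cuspidal support is stable under twisting by the
  $\ell^2$ characters of $A$. These characters act freely on the
  irreducible representations of $\GL_m(F)$ for $m<\ell$, as one sees
  from the central characters. The cuspidal support has at most $\ell$
  terms, so $\Pi$ is cuspidal. After an unramified twist it is integral.
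  The only case above with $A(\Pi)=1$ is the last one, and there
  $c(\Pi)\neq0$.
\end{proof}

\begin{proposition}\label{noncusp}
  Let $\pi$ be an irreducible $\ell$-modular representation of $H$ which
  is not cuspidal. Then $A(\pi)=A$.
\end{proposition}
\begin{proof}
  Embed $\pi$ in a product $\rho_1\times\dots\times\rho_k$ of irreducible
  cuspidal representations, with $k\geq2$.

  Suppose that the $\rho_i$ are not all isomorphic. By \ref{F4} we can
  reorder them so that those isomorphic to $\rho_1$ come first. Then
  $\pi$ embeds in a product $\pi_1\times\pi_2$ of irreducible
  representations whose supercuspidal supports are disjoint. Let $P=MN$
  be the corresponding maximal parabolic subgroup. By the geometric
  lemma, $\pi_1\otimes\pi_2$ has multiplicity one in
  $(\pi_1\times\pi_2)_N$. By Frobenius reciprocity it occurs in $\pi_N$,
  so it has multiplicity one in $\pi_N$.

  If $A(\pi)\neq A$, then $\pi$ is induced from a subgroup $H_B$ of index
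  $\ell$, and $\pi_N$ is induced from $M\cap H_B$. The blocks of $M$ have
  size prime to $\ell$, so the centre of $M$ maps onto $A$. Hence every
  irreducible representation of $M\cap H_B$ extends to $M$, and its
  induction to $M$ has $\ell$ composition factors, all isomorphic. All
  multiplicities in $\pi_N$ are then divisible by $\ell$, which is a
  contradiction.

  Suppose now that the $\rho_i$ are all isomorphic. Then $k=\ell$, and
  after a twist $\pi$ is contained in $V=C^\infty(P_0\backslash H,\Flb)$,
  where $P_0$ is the upper triangular Borel subgroup. Let $I$ be the
  standard Iwahori subgroup, let $I^+\subset H_1$ be its pro-$p$ radical,
  and let $W$ be the group of permutation matrices. We have
  $V^{I^+}=V^I$, and restriction identifies this space with the space of
  functions on $W$. The Jacquet module of $\pi$ with respect to $P_0$ has
  a trivial quotient, so $\pi^{I^+}\neq0$ by Jacquet's lemma
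  \cite[II.3]{V_book}. Choose a constituent $\tau$ of $\pi|_{H_1}$ with
  $\tau^{I^+}\neq0$. The vectors of $\tau^{I^+}$ are fixed by $I$, and
  $H$ permutes the constituents. Hence $\tau$ is stable under $IH_1$,
  which contains $\GL_\ell(\mathfrak{o})$.

  For a simple reflection $s$, the Hecke operator $T_s$ of $IsI$
  therefore preserves $\tau^I$. For $\phi\in V^I$ and $w\in W$, the value
  $(T_s\phi)(w)$ is $q\phi(ws)$ or $\phi(ws)+(q-1)\phi(w)$, and both are
  equal to $\phi(ws)$ in $\Flb$. So $\tau^I$, as a space of functions on
  $W$, is stable under right translations. Let $t=t_0w_1$ be the standard
  element normalizing $I$, with $t_0$ diagonal of determinant $\varpi$ and
  $w_1\in W$ an $\ell$-cycle. Then $\phi(wt)=\phi(ww_1)$. Thus $t$
  preserves $\tau^I$, and so it stabilizes $\tau$. Since $I$, $H_1$ and
  $t$ generate $H$, we conclude that $\tau=\pi$.
\end{proof}

\begin{corollary}\label{trivial_lift}
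  The class of an irreducible $\ell$-modular representation $\pi$ of $H$
  is a $\mathbb{Z}$-linear combination of reductions of integral
  irreducible representations $\Pi$ such that $c(\Pi)=0$ and the central
  character of $\Pi$ lifts that of $\pi$.
\end{corollary}
\begin{proof}
  We check that each generator in \ref{F5} has a lift on which $\mu$ acts
  trivially. This is clear for characters, and for supercuspidal
  representations it is Proposition \ref{cusp}(1). In a product
  $\Pi_1\times\dots\times\Pi_k$, the first factor is a representation of
  $\GL_m(F)$ with $m$ prime to $\ell$. Twisting it by $\xi\circ\det$, for
  a suitable $\xi$ of $\ell$-power order, makes the action of $\mu$
  trivial and does not change the reduction. We now decompose these lifts
  into irreducible subquotients. As $\mathcal{R}_\ell(H)$ is graded by
  central characters, we may discard those whose central character does
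  not lift that of $\pi$.
\end{proof}

\begin{corollary}\label{functionals}
  There are $A$-invariant homomorphisms
  $u,v:\mathcal{R}_\ell(H')\rightarrow\mathbb{Z}$ with the following
  properties.
  \begin{enumerate}
  \item We have $u(\tau)=1$ for each constituent $\tau$ of
    $\pi_0|_{H'}$, and $v(\mathbf{1})=1$.
  \item Let $\Sigma$ be an integral irreducible $\ell$-adic
    representation of $H'$, with stabilizer $B$ in $A$. Then $|B|$
    divides $u(r_\ell\Sigma)$. If $c(\Sigma)\neq0$, then $\ell$ divides
    $v(r_\ell\Sigma)$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Let $u$ be the sum of the multiplicities of the $\ell^2$ constituents
  of $\pi_0|_{H'}$. The group $A$ permutes these constituents freely, and
  $r_\ell\Sigma$ is fixed by $B$. This gives the assertions about $u$.

  Let $K$ be the kernel of
  $\SL_\ell(\mathfrak{o})\rightarrow\SL_\ell(\Fq)$. The group
  $\SL_\ell(\Fq)$ is perfect, so it acts on $\Sigma^K$ with trivial
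  determinant. Evaluating the determinant on $\mu$ gives
  \begin{equation}\label{dimension}
    c(\Sigma)\neq0\ \Longrightarrow\ \dim\Sigma^K\equiv0\pmod\ell.
  \end{equation}
  For an irreducible $\ell$-modular representation $\tau$ of $H'$, set
  $v(\tau)=\dim\tau^K$ if $\tau$ is fixed by $A$, and $v(\tau)=0$
  otherwise. Then $v$ is $A$-invariant. Suppose that $\tau$ is not fixed
  by $A$. By Proposition \ref{noncusp}, it is a constituent of a cuspidal
  representation $\pi$ of $H$. By Proposition \ref{cusp}(1), $\pi$ has a
  lift $\Pi$ with $c(\Pi)=1$ and with the same number of constituents on
  $H'$. So $\tau$ is the reduction of one of these constituents. As $K$
  is a pro-$p$ group, reduction preserves the dimension of the space of
  $K$-fixed vectors, and \eqref{dimension} shows that $\ell$ divides
  $\dim\tau^K$. Hence $v(\tau)\equiv\dim\tau^K\pmod\ell$ for every
  $\tau$. Therefore $v(r_\ell\Sigma)\equiv\dim\Sigma^K\pmod\ell$, and we
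  apply \eqref{dimension} again.
\end{proof}

We turn to the group $G=G_C$. Let $C^\perp\subset\Fl^d$ be the orthogonal
of $C$. Choose a direct summand of $\mathbb{Z}^d$ whose reduction is
$C^\perp$, and let $S\subset\mathbb{G}_m^d$ be the split torus with this
cocharacter lattice. Then $S\cap\mu_\ell^d=Z_C$. Identify $\mathbb{G}_m^d$
with the centre of $\GL_\ell^d$. The inverse image of $S$ under
$\det:\GL_\ell^d\rightarrow\mathbb{G}_m^d$ is the algebraic group
$S\cdot\SL_\ell^d$, and its quotient by $S$ is $G$. By Hilbert's theorem
90,
$$G(F)=G^\sharp/S(F),\qquad\text{where}\qquad
G^\sharp=\{g\in H^d:\det g\in S(F)\}.$$
The image of $G^\sharp$ in $A^d=\Fl^d\otimes A$ is
$D=C^\perp\otimes A$, and the inverse image of $D$ in $H^d$ is the product
of $G^\sharp$ with the centre of $H^d$.

Let $\sigma$ be an irreducible representation of $G(F)$, either
$\ell$-adic or $\ell$-modular. By extending its central character, we
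extend $\sigma$ to the inverse image of $D$. Hence $\sigma$ occurs in the
restriction of an irreducible representation
$\pi_1\otimes\dots\otimes\pi_d$ of $H^d$ which is trivial on $S(F)$. The
restriction of this tensor product to $H'^d$ is multiplicity free, and
$A^d$ permutes its constituents transitively with stabilizer
$\prod_iA(\pi_i)$. The representation $\sigma$ is the sum of the
constituents in a single $D$-orbit. If $\Sigma$ is an irreducible
$\ell$-adic representation of $G(F)$, then $\mu^d$ acts on it by a
character $c(\Sigma)\in\Fl^d$. This character is trivial on $Z_C(F)$, so
$c(\Sigma)\in C$.

For a subset $J$ of $\{1,\dots,d\}$, let $D_J$ be the projection of $D$ to
$A^J$. Let $\sigma_J$ be an irreducible $\ell$-modular representation of
$G(F)$ occurring in the tensor product whose factors are $\pi_0$ for
$i\in J$ and $\mathbf{1}$ for $i\notin J$.

\begin{proposition}\label{divisible}
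  There is a homomorphism
  $f_J:\mathcal{R}_\ell(G(F))\rightarrow\mathbb{Q}$ with
  $f_J(\sigma_J)=1$ such that, for every integral irreducible
  $\ell$-adic representation $\Sigma$ of $G(F)$, the number
  $f_J(r_\ell\Sigma)$ is an integer with the following properties. Write
  $c=c(\Sigma)$.
  \begin{enumerate}
  \item It is divisible by $\ell$ if $\supp(c)\not\subset J$.
  \item It is divisible by $[D_JB:D_J]$ for some subgroup
    $B=\prod_{i\in J}B_i$ of $A^J$ such that $B_i\neq1$ whenever $c_i=0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  On $\mathcal{R}_\ell(H'^d)=\mathcal{R}_\ell(H')^{\otimes d}$, consider
  the $A^d$-invariant homomorphism
  $$\tau_1\otimes\dots\otimes\tau_d\longmapsto
  \frac{1}{|D_J|}\prod_{i\in J}u(\tau_i)\prod_{i\notin J}v(\tau_i).$$
  Let $f_J$ be its composition with restriction to $H'^d$. The
  restriction of $\sigma_J$ has $|D_J|$ constituents, and each contributes
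  $1/|D_J|$. So $f_J(\sigma_J)=1$.

  The restriction of $\Sigma$ is the sum of the $D$-orbit of some
  irreducible representation $\Sigma_1\otimes\dots\otimes\Sigma_d$, and
  each $\Sigma_i$ is integral. If $n$ is the size of this orbit, then
  $$|D_J|\,f_J(r_\ell\Sigma)=
  n\prod_{i\in J}u(r_\ell\Sigma_i)\prod_{i\notin J}v(r_\ell\Sigma_i).$$
  For $i\in J$, let $B_i$ be the stabilizer of $\Sigma_i$ in $A$. By
  Proposition \ref{cusp}(3), we have $B_i\neq1$ if $c_i=0$. The orbit
  above maps onto the $D_J$-orbit of $\bigotimes_{i\in J}\Sigma_i$, so $n$
  is divisible by $[D_JB:B]$. By Corollary \ref{functionals}, the first
  product is divisible by $|B|$. Hence $f_J(r_\ell\Sigma)$ is an integer
  multiple of
  $$[D_JB:D_J]\prod_{i\notin J}v(r_\ell\Sigma_i).$$
  The last product is divisible by $\ell$ if $c_i\neq0$ for some
  $i\notin J$, again by Corollary \ref{functionals}.
\end{proof}

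\begin{proof}[Proof of Theorem \ref{main}]
  Assume that $r_\ell$ is surjective, and let $J$ be a union of supports
  of elements of $C$. Since $f_J(\sigma_J)=1$, there is an integral
  irreducible $\Sigma$ such that $f_J(r_\ell\Sigma)$ is prime to $\ell$.
  With the notation of Proposition \ref{divisible}, we then have
  $\supp(c)\subset J$ and $B\subset D_J$. Fix $i\in J$, and choose
  $c'\in C$ with $i\in\supp(c')\subset J$. The homomorphism
  $$A^J\longrightarrow A,\qquad (a_j)\longmapsto\prod_{j\in J}a_j^{c'_j}$$
  is trivial on $D_J$ and injective on the $i$-th factor. It follows that
  $B_i=1$, and hence $c_i\neq0$. Thus $J=\supp(c)$.

  Conversely, assume that the supports are closed under union. Let
  $\sigma$ be an irreducible $\ell$-modular representation of $G(F)$,
  occurring in $\pi_1\otimes\dots\otimes\pi_d$. Set
  $D'=D\cdot\prod_iA(\pi_i)$, and let $J$ be the set of indices $i$ such
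  that the $i$-th factor of $A^d$ is not contained in $D'$.

  We claim that $J$ is a union of supports. For $i\in J$, there are a
  homomorphism $(\phi_j):A^d\rightarrow\Fl$ which vanishes on $D'$ and an
  element $a\in A$ such that $\phi_i(a)\neq0$. The vector $(\phi_j(a))_j$
  is orthogonal to $C^\perp$, so it lies in $C$. Its support contains $i$
  and is contained in $J$. This proves the claim, and hence $J=\supp(c)$
  for some $c\in C$.

  The group $D'$ is the product of a subgroup $D''$ of $A^J$ with the
  factors indexed by the complement of $J$. Let $L$ be the inverse image
  of $D''$ in $H^J$. The groups $D$ and $D'$ have the same orbits on the
  $H'^d$-constituents of $\pi_1\otimes\dots\otimes\pi_d$. Therefore
  \begin{equation}\label{shape}
    \sigma\simeq\Big(\tau\otimes\bigotimes_{i\notin J}\pi_i\Big)
    \Big|_{G^\sharp},
  \end{equation}
  where $\tau$ is an irreducible constituent of the restriction of
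  $\bigotimes_{i\in J}\pi_i$ to $L$.

  For $i\in J$ we have $A(\pi_i)\neq A$, so $\pi_i$ is cuspidal by
  Proposition \ref{noncusp}. Since $c_i\neq0$, Proposition \ref{cusp}(1)
  gives a lift $\Pi_i$ of $\pi_i$ with $A(\Pi_i)=A(\pi_i)$ and
  $c(\Pi_i)=c_i$. The restrictions of $\bigotimes_{i\in J}\Pi_i$ and
  $\bigotimes_{i\in J}\pi_i$ to $L$ have the same length. So $\tau$ is the
  reduction of an irreducible constituent $T$ of the first restriction.
  Applying Corollary \ref{trivial_lift} to the other factors in
  \eqref{shape}, we express the class of $\sigma$ as a $\mathbb{Z}$-linear
  combination of reductions of representations
  $$X=\Big(T\otimes\bigotimes_{i\notin J}\Pi_i\Big)\Big|_{G^\sharp},$$
  where, for $i\notin J$, we have $c(\Pi_i)=0$ and the central character
  of $\Pi_i$ lifts that of $\pi_i$.

  It remains to make each $X$ trivial on $S(F)$. Let $\mathfrak{m}$ be the
  maximal ideal of $\Zlb$. The group $S(F)$ acts on $X$ by a character
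  $\omega$ with values in $1+\mathfrak{m}$. The group $\mu^d$ acts on $X$
  by $c\in C$, so $\omega$ is trivial on $Z_C(F)$, which is the kernel of
  $s\mapsto s^\ell$ on $S(F)$. This map is open, and $1+\mathfrak{m}$ is
  divisible. Hence there is a smooth character
  $\xi:S(F)\rightarrow1+\mathfrak{m}$ with $\xi(s^\ell)=\omega(s)^{-1}$.
  The twist $X\otimes(\xi\circ\det)$ is trivial on $S(F)$. It is thus an
  integral representation of $G(F)$ of finite length, and it has the same
  reduction as $X$. So $\sigma$ lies in the image of $r_\ell$.
\end{proof}

\section{The cokernel of reduction modulo $\ell$}\label{coker}
We now measure how far $r_\ell$ can be from being surjective, and we make
Theorem \ref{main} explicit for some families of groups. The first result
does not require \eqref{hyp}.

\begin{theorem}\label{unbounded}
  Let $F$ be any non-Archimedean local field, let $\ell\neq p$ be a prime
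  number, and let $k\geq1$. There exist an unramified semisimple group $G$
  over $F$ and an irreducible cuspidal $\ell$-modular representation
  $\sigma$ of $G(F)$ such that
  $$m[\sigma]\in{\rm Im}(r_\ell)\ \Longrightarrow\ \ell^k\mid m.$$
  If \eqref{hyp} holds, then $G$ can be taken to be split.
\end{theorem}
\begin{proof}
  Some finite unramified extension of $F$ satisfies \eqref{hyp}. By
  restriction of scalars, we may therefore assume \eqref{hyp}. Let $V$ be
  an $\Fl$-vector space of dimension $k+1$, and let $e_1,\dots,e_d$ be
  generators of the distinct lines of its dual $V^*$. Set
  $$C=\{(e_1(x),\dots,e_d(x)):x\in V\},\qquad G=G_C,\qquad
  J=\{1,\dots,d\}.$$
  The representation $\sigma=\sigma_J$ is cuspidal, since $\pi_0$ is
  cuspidal. We have $A^d/D=V^*\otimes A$, and the $i$-th factor of $A^d$
  maps isomorphically onto $e_i\otimes A$.

  Let $\Sigma$ be an integral irreducible $\ell$-adic representation of
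  $G(F)$, and let $x\in V$ correspond to $c(\Sigma)$. The annihilator of
  $x$ in $V^*$ has dimension at least $k$, so it contains $k$ linearly
  independent vectors $e_i$. For these indices, the groups $B_i$ of
  Proposition \ref{divisible} are non-trivial, and the sum of their images
  $e_i\otimes B_i$ in $V^*\otimes A$ is direct. Hence $\ell^k$ divides
  $[DB:D]$. It follows that $f_J$ maps the image of $r_\ell$ into
  $\ell^k\mathbb{Z}$, while $f_J(\sigma)=1$.
\end{proof}

Let $\Gamma$ be a finite graph with $d$ oriented edges. A flow on $\Gamma$
is an element of $\Fl^d$ such that, at each vertex, the sum over the
incoming edges equals the sum over the outgoing edges. Let $C(\Gamma)$ be
the space of flows.

\begin{corollary}
  Assume \eqref{hyp}.
  \begin{enumerate}
  \item If $d\leq\ell$, then $r_\ell$ is surjective for every $G_C$. For
    $d=\ell+1$, it is not surjective for some $G_C$.
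  \item If $\ell=2$, then $r_\ell$ is surjective for $G_C$ if and only if
    $C$ has a basis whose elements have pairwise disjoint supports.
  \item The map $r_\ell$ is surjective for $G_{C(\Gamma)}$ if and only if
    every bridgeless subgraph of $\Gamma$ has a nowhere-zero $\Fl$-flow.
    This holds for all $\Gamma$ if $\ell\geq7$. For $\ell=5$, its validity
    for all $\Gamma$ is equivalent to Tutte's $5$-flow conjecture.
  \end{enumerate}
\end{corollary}
\begin{proof}
  (1) Let $J$ be a union of supports. Each coordinate $i\in J$ defines a
  hyperplane in the space of elements of $C$ supported in $J$. An
  $\Fl$-vector space is not a union of $\ell$ or fewer hyperplanes, so $J$
  is a support if $d\leq\ell$. For $d=\ell+1$, take $k=1$ in the proof of
  Theorem \ref{unbounded}.

  (2) The supports are closed under symmetric difference. If they are also
  closed under union, then they form a ring of sets, and its atoms give
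  the required basis. The converse is clear.

  (3) The support of a flow has no bridge, each cycle is the support of a
  flow, and the edge set of a bridgeless graph is a union of cycles. So
  the unions of supports are exactly the edge sets of bridgeless
  subgraphs, and the first assertion follows from Theorem \ref{main}. By
  \cite{Tutte}, a graph has a nowhere-zero $\Fl$-flow if and only if it
  has a nowhere-zero integer flow whose values have absolute value less
  than $\ell$. Seymour \cite{Seymour} proved that every bridgeless graph
  has such a flow with values of absolute value less than $6$. Tutte's
  conjecture \cite{Tutte} is the same statement with $5$ in place of $6$.
\end{proof}

\begin{remark}\normalfont
  Surjectivity can also fail for a group which is almost simple over $F$.
  Let $p$ be odd, let $\ell=2$, and let $E$ be the biquadratic extension
  of $F$. Then $E$ satisfies \eqref{hyp}, and every element of $F^\times$
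  is a square in $E$. For $G=({\rm Res}_{E/F}\SL_2)/\mu_2$, we get
  $$G(F)=\{g\in\GL_2(E):\det g\in F^\times\}/F^\times
  \simeq\big(\SL_2(E)/\{\pm1\}\big)\times(\mathbb{Z}/2\mathbb{Z})^2.$$
  By Proposition \ref{cusp}(3) and Corollary \ref{functionals}, applied
  over $E$, the homomorphism $u$ takes only even values on the image of
  $r_2$. It takes the value $1$ on each constituent of $\pi_0$, so these
  constituents are not in the image. Our arguments do not decide whether
  $r_\ell$ is surjective for every absolutely almost simple group, or for
  every simply connected group.
\end{remark}

\end{document}
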